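\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,fullpage}
\usepackage{amsmath,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{{\operatorname{loc}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ainc}[1]{{\normalfont(aInc)\ensuremath{_{#1}}}}
\newcommand{\adec}[1]{{\normalfont(aDec)\ensuremath{_{#1}}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Higher integrability in the whole range]{Higher integrability for parabolic systems with Orlicz growth in the whole range of exponents}
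\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider weak solutions to parabolic systems with $\phi$-growth, where the Orlicz function $\phi$ has arbitrary growth exponents $1<p\le q<\infty$. For small $\epsilon>0$ we show that $u\in L^{2(1+\epsilon)}_\loc$ implies $\phi(|Du|)\in L^{1+\epsilon}_\loc$. This relation between the exponents is optimal. The assumption on $u$ can be dropped if and only if $\liminf_{s\to\infty}\phi(s)s^{-2n/(n+2)}>0$. The positive results extend to generalized Orlicz growth, with no restriction on $q-p$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Higher integrability of the gradient for parabolic systems with $p$-growth is classical when $p>\frac{2n}{n+2}$. This bound appears because the Caccioppoli inequality contains an $L^2$-term, which the Sobolev inequality has to control with some room to spare. For Orlicz growth the same bound has been imposed on the lower growth exponent. In this paper we determine what is true without it.

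Let $\Omega\subset\R^n$, $n\ge2$, be open and let $I$ be an open interval. We consider maps $u:\Omega_I\to\R^N$ which solve
\begin{equation}\label{maineq}
\partial_tu-\operatorname{div}A(z,u,Du)=0\quad\text{in }\ \Omega_I=\Omega\times I,
\end{equation}
where $z=(x,t)$ and $Du$ is the spatial gradient. We assume that
\begin{equation}\label{structure}
|A(z,u,\xi)|\le\Lambda\frac{\phi(|\xi|+f(z))}{|\xi|+f(z)}
\quad\text{and}\quad
A(z,u,\xi)\cdot\xi\ge\nu\phi(|\xi|)-\Lambda\phi(f(z))
\end{equation}
for some $0<\nu\le\Lambda$ and some $f\ge0$ with $\phi(f)\in L^1_\loc(\Omega_I)$. Here $\phi$ is a weak $\Phi$-function satisfying \ainc{p} and \adec{q}, see Section~\ref{sec2}, and
\[
1<p\le q<\infty .
\]
The function $f$ accounts for right-hand sides in divergence form. The model case, with $f=0$, is
\begin{equation}\label{model}
\partial_tu-\operatorname{div}\Big(\frac{\phi'(|Du|)}{|Du|}Du\Big)=0 .
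\end{equation}
A \emph{weak solution} is a map $u\in L^\infty_\loc(I;L^2_\loc(\Omega,\R^N))\cap L^1_\loc(I;W^{1,1}_\loc(\Omega,\R^N))$ with $\phi(|Du|)\in L^1_\loc(\Omega_I)$ such that $A(\cdot,u,Du)$ is measurable and \eqref{maineq} holds in the sense of distributions.

Higher integrability was proved by Giaquinta and Struwe \cite{GS} for $\phi(s)=s^2$ and by Kinnunen and Lewis \cite{KL00} for $\phi(s)=s^p$ with $p>\frac{2n}{n+2}$. H\"ast\"o and Ok \cite{HO21} treated Orlicz functions with $\frac{2n}{n+2}<p\le q$. In \cite{HO25} they allowed $\phi$ to depend on $z$, which unifies the variable exponent case \cite{BD} and the double phase case \cite{KKM,KS}. That paper assumes in addition that $q<p+2\min\{\frac pn,1\}$ and leaves the remaining range open. For double phase problems with a priori information on $u$, see \cite{KOS,SS}.

For $\phi(s)=s^p$ with $1<p\le\frac{2n}{n+2}$, B\"ogelein, Duzaar, Gianazza and Liao \cite{BDGL} recently proved higher integrability for solutions in $L^m_\loc$ with $m>\frac{n(2-p)}p$. Their proof goes through local boundedness. It therefore needs a directional monotonicity condition on $A$ and highly integrable data. They point out that for $p=\frac{2n}{n+2}$ the assumption on $u$ is superfluous for the scalar $p$-Laplace equation, whose solutions are known to be locally bounded, and that this has not been established for systems. See also \cite{Li} for subcritical doubly nonlinear systems and further references, and \cite{CNZ} for global Calder\'on--Zygmund estimates in this range.

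Our main result reads as follows. We write $Q_{R,T}=B_R(x_0)\times(t_0-T,t_0+T)$.

\begin{theorem}\label{mainthm}
Let $\phi$ be a weak $\Phi$-function satisfying \ainc{p} and \adec{q} with constant $L$, where $1<p\le q<\infty$. There exist $\epsilon_0,c>0$, depending only on $n,N,p,q,L,\nu,\Lambda$, with the following properties. Let $0<\epsilon\le\epsilon_0$, let $\phi(f)\in L^{1+\epsilon}_\loc(\Omega_I)$ and let $u$ be a weak solution to \eqref{maineq} with \eqref{structure}.
\begin{itemize}
\item[(i)] If $u\in L^{2(1+\epsilon)}_\loc(\Omega_I)$, then $\phi(|Du|)\in L^{1+\epsilon}_\loc(\Omega_I)$. Moreover, for all $Q_{2R,2T}\Subset\Omega_I$ and $a\in\R^N$,
\begin{equation}\label{mainest}
\fint_{Q_{R,T}}\phi(|Du|)^{1+\epsilon}dz\le c\fint_{Q_{2R,2T}}\bigg[\frac{|u-a|^2}{T}+\phi\Big(\frac{|u-a|}{R}\Big)+\phi(f)\bigg]^{1+\epsilon}dz .
\end{equation}
\item[(ii)] The assumption $u\in L^{2(1+\epsilon)}_\loc(\Omega_I)$ holds automatically if
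\begin{equation}\label{threshold}
\liminf_{s\to\infty}\phi(s)\,s^{-\frac{2n}{n+2}}>0 .
\end{equation}
\end{itemize}
\end{theorem}

The right-hand side of \eqref{mainest} is finite under the assumptions of (i), by Lemma~\ref{lem:hedberg}. Condition \eqref{threshold} holds in the range of \cite{HO21}, but it only concerns the size of $\phi$ and allows $p$ to be close to $1$. For $\phi(s)=s^p$, part (i) replaces the condition $m>\frac{n(2-p)}p$ of \cite{BDGL} by $m>2$, and part (ii) settles the case $p=\frac{2n}{n+2}$ for systems. No structure beyond \eqref{structure} is needed.

Both parts are sharp, already for the scalar model equation.

\begin{theorem}\label{thm:sharp}
Let $\phi$ be as in Theorem~\ref{mainthm}, and in addition convex and $C^1$. Let $2\le m<\infty$ and suppose that
\begin{equation}\label{failure}
\liminf_{s\to\infty}\phi(s)\,s^{-\frac{2n}{n+m}}=0 .
\end{equation}
Let $\Theta:[0,\infty)\to[0,\infty)$ be increasing and convex with $\Theta(s)/s\to\infty$ as $s\to\infty$. Then \eqref{model} with $N=1$ has a weak solution $u\in L^\infty(0,1;L^m(B_1))$ in $B_1\times(0,1)$ such that
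\[
\int_U\Theta\big(\phi(|Du|)^{m/2}\big)\,dz=\infty\quad\text{for every non-empty open }U\subset B_1\times(0,1).
\]
\end{theorem}

Thus, if $\phi(s)=s^p$ with $p<\frac{2n}{n+2}$ and $\epsilon$ is small, neither exponent in the implication (i) can be improved. The choice $m=2$, $\Theta(s)=s\log(1+s)$ gives a characterization.

\begin{corollary}\label{cor}
Let $\phi$ be as in Theorem~\ref{mainthm} and $f=0$. Every weak solution to every system \eqref{maineq} with \eqref{structure} satisfies $\phi(|Du|)\in L^{1+\epsilon}_\loc$ for some $\epsilon>0$ if and only if \eqref{threshold} holds.
\end{corollary}

The proof also applies when $\phi=\phi(z,s)$. The conditions (A0) and (A1-$m$) are defined in Section~\ref{sec2}. The intrinsic parabolic (A1) condition of \cite{HO25} implies (A1-$2$).

\begin{theorem}\label{thm:general}
Let $\phi=\phi(z,s)$ satisfy {\rm(A0)}, \ainc{p}, \adec{q} and {\rm(A1-$m$)} with constant $L$, where $1<p\le q<\infty$ and $2\le m\le\infty$. Then Theorem~\ref{mainthm} holds for weak solutions with $\|u\|_{L^\infty(I;L^m(\Omega))}\le M$, with the following changes: $\epsilon_0$ and $c$ depend also on $M$; in \eqref{mainest} we take $a=0$ and add $1$ inside the brackets; in \eqref{threshold} we replace $\phi(s)$ by $\inf_z\phi(z,s)$. If $m=2$, then the integrability assertions in {\rm(i)} and {\rm(ii)} hold with $\epsilon_0$ independent of $M$.
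\end{theorem}

In particular, higher integrability holds in the range of $q$ left open in \cite{HO25}. Note that \eqref{mainest} differs from the estimates in \cite{HO21,HO25}, whose right-hand sides contain only the gradient. By Theorem~\ref{thm:sharp}, no estimate of that type can hold when \eqref{threshold} fails, and we do not pursue such estimates when it holds.

Let us describe the approach. We do not prove a reverse H\"older inequality on individual intrinsic cylinders. Instead we test the system once for each level $\lambda$, with $u-v$, where $v$ is a Lipschitz truncation of $u$. The $L^2$-term then arises only from the cut-off function of the fixed outer cylinder, and at small scales the $L^1$-Poincar\'e inequality suffices. Lipschitz truncation goes back to Acerbi and Fusco \cite{AF}. It was used for very weak solutions by Lewis \cite{Lew} and, in the parabolic case together with the strong maximal function, by Kinnunen and Lewis \cite{KL02}. Parabolic versions for Orlicz and double phase growth are in \cite{DSSV,KKS}, and the idea of obtaining the energy estimate by letting $\lambda\to\infty$ appears in \cite{KKS}. Our truncation is a mollification at a variable scale, which avoids Whitney coverings. Part (ii) follows from hole filling and a De Giorgi type iteration, and Theorem~\ref{thm:sharp} from a Baire category argument.

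Section~\ref{sec2} collects notation and preliminaries. In Section~\ref{sec3} we construct the truncation and derive a level set inequality. Theorems~\ref{mainthm} and~\ref{thm:general} are proved in Section~\ref{sec4}, and Theorem~\ref{thm:sharp} in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
For $z=(x,t)$ we set $Q_{r,\tau}(z):=B_r(x)\times(t-\tau,t+\tau)$, and $K_\rho:=Q_{\rho,\rho}(0)$. We write
\[
(u)_Q:=\fint_Qu\,dz,\qquad \osc(Q):=\fint_Q|u-(u)_Q|\,dz,
\]
and abbreviate $A:=A(z,u,Du)$. Lebesgue points are taken with respect to the cylinders $Q_{r,r^2}$. They are then also Lebesgue points for $Q_{r,br^2}$, for every $b>0$.

The letter $c$ denotes constants depending only on $n,N,p,q,L,\nu,\Lambda$, and $\approx$ means equivalence up to such constants. Constants $C$ may also depend on $u$, $f$, $\phi$ and $\epsilon$, and constants $C_\lambda$ also on $\lambda$.

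\subsection{Orlicz functions}
We use the terminology of \cite{HH}. Let $\phi:\Omega_I\times[0,\infty)\to[0,\infty)$ be increasing in the second variable, with $\phi(z,0)=0$ and $\phi(z,s)\to\infty$ as $s\to\infty$, and let $\phi(\cdot,|w|)$ be measurable whenever $w$ is. The conditions \ainc{p} and \adec{q} with constant $L\ge1$ mean that
\[
L^{-1}\kappa^p\phi(z,s)\le\phi(z,\kappa s)\le L\kappa^q\phi(z,s)\quad\text{for all $z$, $s\ge0$ and }\kappa\ge1 .
\]
Such a $\phi$ is a weak $\Phi$-function. Condition (A0) means that $L^{-1}\le\phi(z,1)\le L$. Below we only use that $\phi(\cdot,1)$ is bounded and bounded away from zero, which is trivial if $\phi=\phi(s)$.

For $\lambda>0$ we define
\[
s_\lambda(z):=\inf\{s\ge0:\phi(z,s)\ge\lambda\},\qquad Q^\lambda_r(z):=Q_{r,\,r^2s_\lambda(z)^2/\lambda}(z).
\]
Then $\phi(z,s_\lambda(z))\approx\lambda$ and $C_\lambda^{-1}\le s_\lambda\le C_\lambda$. We fix
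\[
\theta_0:=\max\{\tfrac1p,1-\tfrac1q\}\in[\tfrac12,1),\qquad\theta:=\tfrac{1+\theta_0}2 .
\]
For $s\ge s_\lambda$ we have $c^{-1}(s/s_\lambda)^p\le\phi(z,s)/\lambda\le c(s/s_\lambda)^q$. Hence, for all $s>0$,
\begin{equation}\label{pointwise}
\frac{s}{s_\lambda(z)}+\frac{s_\lambda(z)}{\lambda}\,\frac{\phi(z,s)}{s}\le c+c\Big(\frac{\phi(z,s)}{\lambda}\Big)^{\theta_0}.
\end{equation}
We use Young's inequality in two forms. For $\delta\in(0,1)$ and $\sigma\in[0,1]$,
\begin{equation}\label{young}
\sigma^{q-1}\frac{\phi(z,s)}ss'\le\delta\sigma^q\phi(z,s)+c_\delta\phi(z,s'),\qquad
\frac{\phi(z,s)}ss'\le\delta\phi(z,s')+c_\delta\phi(z,s).
\end{equation}
For the first, distinguish the cases $s'\le\delta\sigma s$ and $s'>\delta\sigma s$. For the second, distinguish $s'\le\kappa s$ and $s'>\kappa s$ with $L\kappa^{1-p}=\delta$.

We say that $\phi$ is \emph{balanced} on $Q^\lambda_r(z)$ if
\[
L^{-1}s_\lambda(z)\le s_\lambda(w)\le Ls_\lambda(z)\quad\text{for all }w\in Q^\lambda_r(z).
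\]
Condition (A1-$m$) means that $\phi$ is balanced on every $Q_r^\lambda(z)\Subset\Omega_I$ with $\lambda\ge1$ and $r^{1+n/m}s_\lambda(z)\le L^{-1}$. The (A1) condition of \cite[Section~3]{HO25} gives this comparison when $\lambda\ge1$ and $\lambda|Q^\lambda_r(z)|\le1$. Since $\lambda|Q_r^\lambda(z)|=2|B_1|r^{n+2}s_\lambda(z)^2$, it implies (A1-$2$).

\begin{remark}
Let $\phi(z,s)=s^p+a(z)s^q$, where $a\ge0$ is bounded and $\alpha$-H\"older continuous in the parabolic metric. If $s=s_\lambda(z)$ and $\lambda\ge1$, then $a$ oscillates on $Q^\lambda_r(z)$ by at most a constant times $(rs^{(2-p)_+/2})^\alpha$. So (A1-$m$) holds if $q-p\le\alpha\big(\frac m{n+m}-\frac{(2-p)_+}2\big)$. For $m=2$ this is the condition of \cite{KKM,KS}, and for $p\ge2$ it is the interpolative gap bound discussed in \cite{KOS}.
\end{remark}

\subsection{The standing assumption and scaling}
In Sections~\ref{sec3} and~\ref{sec4}, $u$ is a weak solution and there is $\lambda_0\ge0$ such that, for all $\lambda>\lambda_0$ and $Q=Q_r^\lambda(z)\Subset\Omega_I$,
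\begin{equation}\label{C}
\fint_Q|u|\,dz>Lrs_\lambda(z)\quad\Longrightarrow\quad\phi\text{ is balanced on }Q .
\end{equation}
In Theorem~\ref{mainthm} this is trivial, with $\lambda_0=0$. In Theorem~\ref{thm:general} we have $\fint_Q|u|\,dz\le c_nMr^{-n/m}$. So \eqref{C} holds with $\lambda_0=1$ once $L$ is replaced by $L\max\{1,c_nM\}$.

For $R,T>0$, the map $\tilde u(x,t):=u(x_0+Rx,t_0+Tt)$ is a weak solution for the data
\begin{equation}\label{scaling}
\tilde A=\tfrac TRA,\qquad\tilde f=Rf,\qquad\tilde\phi(\cdot,s)=T\phi(\cdot,s/R),
\end{equation}
taken at the corresponding points. The constants $p,q,L,\nu,\Lambda$ are unchanged. Since $\tilde s_{T\lambda}=Rs_\lambda$, intrinsic cylinders of level $\lambda$ correspond to those of level $T\lambda$, and \eqref{C} holds with $T\lambda_0$ in place of $\lambda_0$.

\subsection{The strong maximal function}
For $G\ge0$ let
\[
\mathcal MG(z):=\sup\Big(\fint_{Q}G^{\theta_0}\one_{K_3}\,dw\Big)^{1/\theta_0},
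\]
where the supremum is over all cylinders $Q=Q_{r,\tau}(z')$ containing $z$. The strong maximal operator is dominated by the composition of the Hardy--Littlewood operators in $x$ and in $t$. Therefore
\begin{equation}\label{maximal}
\int_{\R^{n+1}}(\mathcal MG)^\beta\,dz\le c\int_{K_3}G^\beta\,dz\quad\text{for }\beta\in\{\theta,1\}.
\end{equation}

\section{Poincar\'e and level set inequalities}\label{sec3}

We set
\[
H:=\phi(\cdot,|Du|),\qquad g:=|u|^2+\phi(\cdot,|u|)+\phi(\cdot,f),\qquad G_0:=H+\phi(\cdot,f).
\]
In the three lemmas of this section we assume that $K_3\Subset\Omega_I$. By \eqref{structure} and \eqref{pointwise},
\begin{equation}\label{DuA}
\frac{|Du|}{s_\lambda}+\frac{s_\lambda|A|}{\lambda}\le c+c\Big(\frac{G_0}\lambda\Big)^{\theta_0}.
\end{equation}

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
Let $\lambda>\lambda_0$ and $Q=Q_r^\lambda(z)\subset K_3$. Then
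\begin{equation}\label{poin1}
\osc(Q)\le c\,rs_\lambda(z)\Big(1+\lambda^{-\theta_0}\fint_QG_0^{\theta_0}\,dw\Big).
\end{equation}
If $z$ is a Lebesgue point of $u$, then
\begin{equation}\label{poin2}
|u(z)-(u)_Q|\le c\,rs_\lambda(z)\big(1+(\mathcal MG_0(z)/\lambda)^{\theta_0}\big).
\end{equation}
\end{lemma}

\begin{proof}
If $\fint_Q|u|\le Lrs_\lambda(z)$, then \eqref{poin1} is trivial. Otherwise $\phi$ is balanced on $Q$. Let $\eta\in C_0^\infty(B_r(x))$ satisfy $\int\eta=1$ and $|\eta|+r|D\eta|\le cr^{-n}$. By the equation, $t\mapsto\int u\eta\,dx$ varies by at most $cr^{-n-1}\int_Q|A|$ on the time interval of $Q$. Together with the Poincar\'e inequality on time slices this gives
\[
\osc(Q)\le cr\fint_Q|Du|\,dw+c\,\frac{rs_\lambda(z)^2}{\lambda}\fint_Q|A|\,dw ,
\]
and \eqref{poin1} follows from \eqref{DuA}. Summing \eqref{poin1} over the cylinders $Q^\lambda_{2^{-k}r}(z)$, $k\ge0$, gives \eqref{poin2}.
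\end{proof}

It is not obvious that $\phi(\cdot,|u|)$ is integrable. We obtain this by an argument in the spirit of Hedberg \cite{Hed}.

\begin{lemma}\label{lem:hedberg}
There is $\psi\in L^{1+\frac p{nq}}(K_2)$ such that $\phi(\cdot,|u|)\le|u|^2+\psi$ a.e.\ in $K_2$.
\end{lemma}

\begin{proof}
Let $z\in K_2$ be a Lebesgue point of $u$ at which $a:=|u(z)|$ is large and $\phi(z,a)>a^2$. Put $\lambda:=\phi(z,a^{1+1/n})\ge a^2$, so that $s_\lambda(z)\approx a^{1+1/n}$. For $\kappa\in(0,1)$ let $r:=\kappa a/s_\lambda(z)\approx\kappa a^{-1/n}$. Then $\lambda>\lambda_0$, $r\le1$ and $r^2s_\lambda(z)^2/\lambda\le1$, so $Q_r^\lambda(z)\subset K_3$. If $\mathcal MG_0(z)\le\lambda$, then \eqref{poin2} and $u\in L^\infty(-3,3;L^2(B_3))$ give
\[
a\le c\kappa a+Cr^{-n/2}\le c\kappa a+C\kappa^{-n/2}a^{1/2}.
\]
This is false if we fix $\kappa$ with $c\kappa\le\frac12$ and $a$ is large. Hence
\[
\mathcal MG_0(z)>\lambda\ge L^{-1}a^{p/n}\phi(z,a)\ge C^{-1}\phi(z,a)^{1+\frac p{nq}} .
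\]
By \eqref{maximal}, we can take $\psi:=C(1+\mathcal MG_0)^{nq/(nq+p)}$.
\end{proof}

By scaling and covering, on each compact subset of $\Omega_I$ we have $\phi(\cdot,|u|)\le C|u|^2+\psi$ with $\psi\in L^{1+p/(nq)}$. In particular $g\in L^1_\loc(\Omega_I)$. We now put
\[
G:=H+g,\qquad F:=\mathcal MG,\qquad F_\lambda:=\lambda^{1-\theta_0}F^{\theta_0},\qquad\ell_\lambda:=\min\{s_\lambda,\sqrt\lambda\}.
\]
Then $F\in L^1(K_3)$, and $G\le F$ a.e.\ in $K_3$.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $\lambda>\lambda_0$. There are an open set $E\subset K_2\cap\{F>\lambda\}$ and Lipschitz maps $v_h:K_2\to\R^N$, indexed by a sequence $h\to0$, with the following properties.
\begin{itemize}
\item[(a)] A.e.\ in $K_2$: $\ |v_h|+|Dv_h|\le C_\lambda$ and $|u-v_h||\partial_tv_h|\le C_\lambda(1+F)$.
\item[(b)] A.e.\ in $K_2\setminus E$: $\ |u|\le c\ell_\lambda$, $|Du|\le cs_\lambda$ and
\[
|u-v_h|+|Du-Dv_h|+|u-v_h||\partial_tv_h|\to0 .
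\]
\item[(c)] A.e.\ in $E$:
\[
\limsup_{h\to0}|v_h|\le c\ell_\lambda,\qquad\limsup_{h\to0}|Dv_h|\le cs_\lambda,\qquad\limsup_{h\to0}|u-v_h||\partial_tv_h|\le cF_\lambda .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We write $s=s_\lambda$ and $\ell=\ell_\lambda$.

\textit{Step 1: bad cylinders.}
Call $Q=Q^\lambda_r(z)$ \emph{small} if $z\in K_2$ and $rs(z)\le\ell(z)$. The latter means that $r\le1$ and $r^2s(z)^2/\lambda\le1$, so $Q\subset K_3$. Call a small cylinder \emph{bad} if
\[
\fint_Q|u|\,dw>Lrs(z)\quad\text{and}\quad\fint_QG^{\theta_0}\,dw>\lambda^{\theta_0}.
\]
On a bad cylinder $\phi$ is balanced and $F>\lambda$. If $Q$ is small and not bad, then
\begin{equation}\label{good}
\osc(Q)\le c\,rs(z)\quad\text{and}\quad\fint_Q|u|\,dw\le c\,\ell(z).
\end{equation}
This is clear if $\fint_Q|u|\le Lrs(z)$. Otherwise $\phi$ is balanced on $Q$ and $\fint_QG^{\theta_0}\le\lambda^{\theta_0}$. Then we use \eqref{poin1} and the bound $|u|\le c\ell(1+(g/\lambda)^{\theta_0})$, which follows from \eqref{pointwise} and $\theta_0\ge\frac12$.

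\textit{Step 2: the scales.}
For a bad cylinder $P=Q_{r_P,\tau_P}(x_P,t_P)$ let
\[
\beta_P(x,t):=\Big(1-\frac{|x-x_P|}{r_P}-\frac{|t-t_P|}{\tau_P}\Big)_+ .
\]
Define $d_1:=\sup_Pr_P^2\beta_P^2$ and $d_2:=\sup_P\tau_P\beta_P^2$, with $d_1=d_2=0$ if there are no bad cylinders. Let $E:=K_2\cap\{d_1>0\}$, so that $F>\lambda$ in $E$. Wherever $\beta_P>0$ we have $L^{-2}s^2/\lambda\le\tau_P/r_P^2\le L^2s^2/\lambda$. Hence
\begin{equation}\label{d12}
L^{-2}\frac{s^2}\lambda d_1\le d_2\le L^2\frac{s^2}\lambda d_1 .
\end{equation}
Moreover, $d_1$ and $d_2$ are Lipschitz, and a.e.\ in $K_2$
\begin{equation}\label{dgrad}
|Dd_1|\le2\sqrt{d_1},\quad|\partial_td_1|\le2L^2\frac{\lambda}{s^2},\quad|Dd_2|\le2L^2\frac{s^2}\lambda\sqrt{d_1},\quad|\partial_td_2|\le2 .
\end{equation}
Indeed, each $r_P^2\beta_P^2$ and each $\tau_P\beta_P^2$ obeys the respective bounds, so these families are equi-Lipschitz. The suprema are therefore uniform limits of finite maxima, and the bounds pass to the limit.

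For $h>0$ put
\[
r_h:=\sqrt{d_1+h^2},\qquad\tau_h:=d_2+h^2,\qquad\Gamma:=\max\Big\{\frac{\lambda\tau_h}{s^2r_h^2},\frac{s^2r_h^2}{\lambda\tau_h}\Big\}.
\]
By \eqref{d12}, $\Gamma\le C_\lambda$ in $K_2$ and $\limsup_{h\to0}\Gamma\le L^2$ in $E$. We write $c_\Gamma$ for quantities of the form $c\Gamma^k$ with $k=k(n)$. From \eqref{dgrad} we get
\begin{equation}\label{loggrad}
r_h|Dd|+\tau_h|\partial_td|\le c_\Gamma d\quad\text{for }d=r_h\text{ and for }d=\tau_h .
\end{equation}

\textit{Step 3: the maps $v_h$.}
Fix $\eta\in C_0^\infty(K_1)$ with $\eta\ge0$ and $\int\eta=1$. For $z\in K_2$ and $0<r,\tau\le1$ let
\[
U(z,r,\tau):=\int u(x+ry,t+\tau\varsigma)\,\eta(y,\varsigma)\,dy\,d\varsigma .
\]
This function is smooth. Subtracting a constant from $u$ and differentiating the kernel, we find that
\begin{equation}\label{U}
|U-(u)_{Q_{r,\tau}(z)}|+r|D_xU|+r|\partial_rU|+\tau|\partial_tU|+\tau|\partial_\tau U|\le c\osc(Q_{r,\tau}(z)).
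\end{equation}
Let $c_0:=1/(16L^2)$. Take a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $[0,c_0]$, $\chi=0$ on $[2c_0,\infty)$ and $|\chi'|\le c$. We define the Lipschitz maps
\[
v_h:=\chi_hV_h,\quad\text{where }\ \chi_h:=\chi(r_h^2+\tau_h)\ \text{ and }\ V_h(z):=U(z,r_h(z),\tau_h(z)).
\]
Near a point where $r_h^2+\tau_h>2c_0$ we have $v_h=0$, and there is nothing to estimate.

Let $z\in K_2$ be a point where $r_h^2+\tau_h\le2c_0$, and set
\[
r:=2\max\{r_h,\sqrt{\lambda\tau_h}/s\}\le c_\Gamma r_h,\qquad Q:=Q^\lambda_r(z).
\]
Then $Q_{r_h,\tau_h}(z)\subset Q$ and $|Q|\le c_\Gamma|Q_{r_h,\tau_h}(z)|$. By \eqref{d12},
\[
r^2\le4L^2d_1+C_\lambda h^2\quad\text{and}\quad r^2s^2/\lambda\le4L^2d_2+C_\lambda h^2 .
\]
Thus $Q$ is small once $h$ is below a threshold independent of $z$, which we assume from now on. It is not bad, since otherwise $d_1(z)\ge r^2>d_1(z)$. So \eqref{good}, \eqref{loggrad}, \eqref{U} and \eqref{poin2} give, for a.e.\ such $z$,
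\[
|V_h|\le c_\Gamma\ell,\qquad r_h|DV_h|+\tau_h|\partial_tV_h|\le c_\Gamma r_hs,\qquad|u-V_h|\le c_\Gamma r_hs\big(1+(F/\lambda)^{\theta_0}\big).
\]
If $r_h^2+\tau_h\le c_0$, then $\chi_h=1$ and its derivatives vanish. Otherwise $r_h^2\ge c_0/2$ or $\tau_h\ge c_0/2$, and in both cases $\ell\le c_\Gamma r_hs$. Also $r_h|D\chi_h|+\tau_h|\partial_t\chi_h|\le c_\Gamma$ by \eqref{loggrad}. Hence the three estimates above hold for $v_h$ as well. Since $r_h^2s^2/\tau_h\le\Gamma\lambda$, we obtain
\[
|v_h|\le c_\Gamma\ell,\qquad|Dv_h|\le c_\Gamma s,\qquad|u-v_h||\partial_tv_h|\le c_\Gamma(\lambda+F_\lambda).
\]
This proves (a). It also proves (c), because $\lambda\le F_\lambda$ in $E$.

\textit{Step 4: the good set.}
Let $z\in K_2\setminus E$ be a Lebesgue point of $u$, $Du$ and $A$ at which $d_1$ and $d_2$ are differentiable and $F$ is finite. No cylinder centred at $z$ is bad. Letting $r\to0$ in \eqref{good} and in \eqref{U} with $\tau=r^2s(z)^2/\lambda$, we get $|u(z)|\le c\ell(z)$ and $|Du(z)|\le cs(z)$.

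The functions $d_1$ and $d_2$ vanish at $z$, and so do their derivatives, since $z$ is a minimum point. Hence, for small $h$, the values of $v_h$, $Dv_h$ and $\partial_tv_h$ at $z$ are those of $U$, $D_xU$ and $\partial_tU$ at $(z,h,h^2)$. Therefore $v_h(z)\to u(z)$ and $Dv_h(z)\to Du(z)$. By the equation,
\[
h\,\partial_tv_h(z)=-\int\big[A(x+hy,t+h^2\varsigma)-A(z)\big]D_y\eta\,dy\,d\varsigma\to0 .
\]
By Step 3, $|u(z)-v_h(z)|\le C_\lambda h(1+F(z))$. This proves (b).
\end{proof}

We come to the key estimate. Let
\[
X(\rho,\lambda):=\int_{K_\rho\cap\{H>\lambda\}}H\,dz,\qquad
Y(\rho,\lambda):=\esssup_{|t|<\rho}\int_{B_\rho}\big(|u(x,t)|-\sqrt\lambda\big)_+^2\,dx,
\]
and $Z:=X+Y$. These quantities increase with $\rho$ and decrease with $\lambda$.

\begin{proposition}[Level set inequality]\label{prop}
There is $c_1=c_1(n,N,p,q,L,\nu,\Lambda)\ge1$ with the following property. Let $K_2\Subset\Omega_I$, $1\le\rho_1<\rho_2\le2$, $\delta:=\rho_2-\rho_1$ and $g_\delta:=c_1\delta^{-q}g$. Then $\int_{K_{\rho_1}}H\,dz\le\int_{K_{\rho_2}}g_\delta\,dz$, and for all $\lambda>\lambda_0$
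\begin{equation}\label{LS}
Z(\rho_1,c_1\lambda)\le c_1\lambda^{1-\theta}\int_{K_{\rho_2}\cap\{H>\lambda\}}H^\theta\,dz+\int_{K_{\rho_2}\cap\{g_\delta>\lambda\}}g_\delta\,dz .
\end{equation}
\end{proposition}

\begin{proof}
In the first two steps we assume that $K_3\Subset\Omega_I$.

\textit{Step 1: the energy identity.}
Let $\zeta$ be Lipschitz with compact support in $K_2$. By \eqref{structure} and \eqref{young} we have $|A|(|Du|+|u|)\le cG$, so we may define
\[
\mathcal E(\zeta):=\int\Big[\zeta A\cdot Du-\tfrac12|u|^2\partial_t\zeta+A\cdot(u\otimes D\zeta)\Big]dz .
\]
Let $v:K_2\to\R^N$ be Lipschitz and $w:=u-v$. Testing \eqref{maineq} with $\zeta v$ and using $\int\zeta v\cdot\partial_tv=-\frac12\int|v|^2\partial_t\zeta$, we get
\[
0=\int\Big[\zeta A\cdot Dv-\zeta w\cdot\partial_tv-\big(u\cdot v-\tfrac12|v|^2\big)\partial_t\zeta+A\cdot(v\otimes D\zeta)\Big]dz .
\]
Subtracting this from the definition of $\mathcal E(\zeta)$ gives
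\begin{equation}\label{identity}
\mathcal E(\zeta)=\int\Big[\zeta A\cdot Dw+\zeta w\cdot\partial_tv-\tfrac12|w|^2\partial_t\zeta+A\cdot(w\otimes D\zeta)\Big]dz .
\end{equation}

Take $v=v_h$ from Lemma~\ref{lem:trunc}. By (a), the quantities $|A||Dw|$, $|w||\partial_tv|$, $|w|^2$ and $|A||w|$ are bounded by $C_\lambda(1+F)\in L^1(K_2)$. By (b), they tend to zero a.e.\ outside $E$. In $E$ we have $\lambda\le F_\lambda\le F$, and $|A|s_\lambda\le cF_\lambda$ by \eqref{DuA}. So (c) yields
\begin{equation}\label{onE}
\limsup_{h\to0}\big[|A|(|v_h|+|Dv_h|)+|v_h|^2+|u-v_h||\partial_tv_h|\big]\le cF_\lambda\quad\text{a.e.\ in }E .
\end{equation}
By Fatou's lemma, $|\mathcal E(\zeta)|\le c\|\zeta\|_{W^{1,\infty}}\int_{\{F>\lambda\}}F\,dz$. Letting $\lambda\to\infty$ we conclude that $\mathcal E(\zeta)=0$.

\textit{Step 2: the estimate in $K_1$.}
Fix $\sigma\in C_0^\infty(K_2)$ with $0\le\sigma\le1$ and $\sigma=1$ in $K_1$. In \eqref{identity} let $\zeta$ be $\sigma^q$ times an approximation of $\one_{\{t<t_0\}}$. For a.e.\ $t_0$ we obtain
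\[
\frac12\int_{B_2}\sigma^q|w|^2(x,t_0)\,dx+\int_{K_2\cap\{t<t_0\}}\sigma^qA\cdot Dw\,dz\le c\int_{K_2}\big[|w|^2+|w||\partial_tv|+\sigma^{q-1}|A||w|\big]dz .
\]
We also have $A\cdot Du\ge\nu H-\Lambda g$ and, by \eqref{young}, $\sigma^{q-1}|A||u|\le\kappa\sigma^qH+c_\kappa g$ for every $\kappa>0$. The choice $v=0$ and $t_0\to2$ thus gives
\begin{equation}\label{caccio}
\int_{K_1}H\,dz\le c\int_{K_2}g\,dz .
\end{equation}

Next choose $v=v_h$ and let $h\to0$. The space-time integrals over $K_2\setminus E$ tend to zero, and in $E$ we use \eqref{onE}. By (b) and (c), $\liminf|u-v_h|\ge(|u|-c\sqrt\lambda)_+$ a.e.\ in $K_2$. Hence, for a.e.\ $t_0$,
\[
\frac12\int_{B_2}\sigma^q\big(|u|-c\sqrt\lambda\big)_+^2(x,t_0)\,dx+\nu\int_{E\cap\{t<t_0\}}\sigma^qH\,dz\le\frac\nu2\int_E\sigma^qH\,dz+c\int_E(g+F_\lambda)\,dz .
\]
Letting $t_0\to2$ we can absorb $\int_E\sigma^qH$. Using the inequality once more bounds the first term. Since $H\le c\lambda$ a.e.\ in $K_2\setminus E$ by (b), we arrive at
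\[
Z(1,c\lambda)\le c\int_E(g+F_\lambda)\,dz\le c\int_{K_2\cap\{g>\lambda\}}g\,dz+c\lambda^{1-\theta}\int_{\{F>\lambda\}}F^\theta\,dz .
\]
Let $G':=G\one_{\{G>\lambda/4\}}$. Then $F^{\theta_0}\le\frac12\lambda^{\theta_0}+(\mathcal MG')^{\theta_0}$, so $F\le c\mathcal MG'$ in $\{F>\lambda\}$. We apply \eqref{maximal} to $G'$, use $G\le2\max\{H,g\}$, and replace $\lambda$ by $8\lambda$. This gives
\begin{equation}\label{LS0}
Z(1,c\lambda)\le c\lambda^{1-\theta}\int_{K_3\cap\{H>\lambda\}}H^\theta\,dz+c\int_{K_3\cap\{g>\lambda\}}g\,dz .
\end{equation}

\textit{Step 3: covering.}
Let $\delta':=\delta/3$. Cover $K_{\rho_1}$ by cylinders $z_i+K_{\delta'}$ with $z_i\in K_{\rho_1}$ such that the cylinders $z_i+K_{3\delta'}\subset K_{\rho_2}$ have overlap at most $c(n)$. On each of them apply \eqref{scaling} with $R=T=\delta'$, and then \eqref{caccio} and \eqref{LS0} at the level $\delta'\lambda$. In the original variables we obtain the same inequalities at the level $\lambda$, with $g$ replaced by
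\[
|u|^2/\delta'+\phi(\cdot,|u|/\delta')+\phi(\cdot,f)\le c\delta^{-q}g .
\]
The only other change is that $\sqrt{c\lambda}$ becomes the smaller number $\sqrt{c\delta'\lambda}$ in $Y$. Summing over $i$ completes the proof.
\end{proof}

\section{Proof of higher integrability}\label{sec4}

We prove Theorems~\ref{mainthm} and~\ref{thm:general} together, under the assumption \eqref{C}. Let $c_1$ be as in Proposition~\ref{prop}. Fix $b\ge2c_1$ with $c_1b^{\theta-1}\le\frac12$, and then $\epsilon_0>0$ such that
\[
\epsilon_0\le\frac p{nq},\qquad\frac{c_1^2\epsilon_0}{1-\theta}\le\frac12,\qquad b^{-\epsilon_0}\ge\frac{2c_1+1}{2c_1+2}.
\]
Let $0<\epsilon\le\epsilon_0$. By \eqref{scaling} we may assume that $Q_{R,T}=K_1$ and $K_2\Subset\Omega_I$. In Theorem~\ref{mainthm} we may also assume that $a=0$, since $u-a$ solves a system with the same structure. By Lemma~\ref{lem:hedberg} and the assumption on $f$,
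\begin{equation}\label{gpsi}
g\le C\max\{|u|^2,\psi\}\ \text{ in }K_2\quad\text{for some }\psi\in L^{1+\epsilon}(K_2).
\end{equation}

\textit{Step 1: proof of (i).}
Here $g\in L^{1+\epsilon}(K_2)$ by \eqref{gpsi}. For $k>\lambda_0$ let
\[
\Psi(\rho):=\int_{K_\rho}H\min\{H,k\}^\epsilon\,dz<\infty .
\]
We drop $Y$ from \eqref{LS}, multiply by $\epsilon\lambda^{\epsilon-1}$ and integrate over $\lambda\in(\lambda_0,k)$. Fubini's theorem gives
\[
\frac1{c_1}\Psi(\rho_1)-\lambda_0^\epsilon\int_{K_{\rho_1}}H\,dz\le\frac{c_1\epsilon}{1-\theta}\Psi(\rho_2)+\int_{K_{\rho_2}}g_\delta^{1+\epsilon}\,dz .
\]
With the first claim of Proposition~\ref{prop} and the choice of $\epsilon_0$, we get
\[
\Psi(\rho_1)\le\frac12\Psi(\rho_2)+\frac c{(\rho_2-\rho_1)^{2q}}\int_{K_2}(g+\lambda_0)^{1+\epsilon}\,dz\quad\text{for }1\le\rho_1<\rho_2\le2 .
\]
The standard iteration lemma \cite[Lemma~6.1]{Giu} removes the term $\frac12\Psi(\rho_2)$ and yields $\Psi(1)\le c\int_{K_2}(g+\lambda_0)^{1+\epsilon}\,dz$. Letting $k\to\infty$ and scaling back, we obtain \eqref{mainest} with $\lambda_0$ added inside the brackets. This proves (i).

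\smallskip
\textit{Step 2: a superlinear bound for $u$.}
From now on assume \eqref{threshold}. Let $p_*:=\frac{2n}{n+2}$ and $\gamma:=1-\frac{p_*}2$, so that $|Du|^{p_*}\le C(H+1)$. We claim that
\begin{equation}\label{superlinear}
\int_{K_\rho\cap\{|u|^2>16\lambda\}}|u|^2\,dz\le CZ(\rho,\lambda)^{1+\gamma}\quad\text{for }1\le\rho\le2\text{ and }\lambda\ge C .
\end{equation}
Let $w:=(|u|-2\sqrt\lambda)_+$. Since $u\in L^\infty(-2,2;L^2(B_2))$, for $\lambda\ge C$ and a.e.\ $t$ the function $w(\cdot,t)$ vanishes on at least half of $B_\rho$. The Sobolev conjugate of $p_*$ is $2$, so
\[
\int_{B_\rho}w^2\,dx\le Y(\rho,\lambda)^\gamma\Big(\int_{B_\rho}w^2\,dx\Big)^{p_*/2}\le CY(\rho,\lambda)^\gamma\int_{B_\rho}|Dw|^{p_*}\,dx .
\]
Moreover, for $\lambda\ge1$,
\[
|Dw|^{p_*}\le CH\one_{\{H>\lambda\}}+C\lambda\one_{\{w>0\}}\le CH\one_{\{H>\lambda\}}+C(|u|-\sqrt\lambda)_+^2 .
\]
We integrate in $t$ and note that $|u|^2\le4w^2$ where $|u|^2>16\lambda$. This gives \eqref{superlinear}.

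\smallskip
\textit{Step 3: hole filling.}
Splitting the first integral in \eqref{LS} at the level $b\lambda$, we find that
\[
c_1\lambda^{1-\theta}\int_{K_{\rho_2}\cap\{H>\lambda\}}H^\theta\,dz\le c_1\big[Z(\rho_2,\lambda)-Z(\rho_2,b\lambda)\big]+\tfrac12Z(\rho_2,\lambda).
\]
As $Z(\rho_1,b\lambda)\le Z(\rho_2,b\lambda)$, it follows that
\[
(c_1+1)Z(\rho_1,b\lambda)\le(c_1+\tfrac12)Z(\rho_2,\lambda)+\int_{K_{\rho_2}\cap\{g_\delta>\lambda\}}g_\delta\,dz .
\]
We estimate the last term by \eqref{gpsi}, \eqref{superlinear} and $\int_{\{\psi>\mu\}}\psi\le C\mu^{-\epsilon}$. Thus there is $C_0\ge1$ such that, whenever $\delta^q\lambda\ge C_0$,
\begin{equation}\label{recursion}
Z(\rho_1,b\lambda)\le b^{-\epsilon}Z(\rho_2,\lambda)+C_0\delta^{-q}\Big[Z\big(\rho_2,\delta^q\lambda/C_0\big)^{1+\gamma}+(\delta^q\lambda)^{-\epsilon}\Big].
\end{equation}
The right-hand side of \eqref{LS} tends to zero as $\lambda\to\infty$, so we also have
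\begin{equation}\label{small}
Z(\tfrac32,\lambda)\to0\quad\text{as }\lambda\to\infty .
\end{equation}

\smallskip
\textit{Step 4: proof of (ii).}
Fix $\epsilon'\in(\frac\epsilon{1+\gamma},\epsilon)$. Let $R_j:=1+\frac1{j+2}$ for $j\ge0$ and $R_j:=\frac32$ for $j<0$. For $j\ge0$ let $\delta_j:=R_j-R_{j+1}$, and let $k_j$ be the least integer with $b^{k_j}\ge C_0\delta_j^{-q}$. Both $\delta_j^{-1}$ and $b^{k_j}$ grow polynomially in $j$. In particular, $j-k_j\ge-j_0$ for some $j_0\ge0$ and all $j\ge0$.

For $\mu\ge b^{j_0}$ set $Z_j:=Z(R_j,b^j\mu)$. By \eqref{recursion} and monotonicity,
\[
Z_{j+1}\le b^{-\epsilon}Z_j+C_0\delta_j^{-q}\big[Z_{j-k_j}^{1+\gamma}+(\delta_j^qb^j\mu)^{-\epsilon}\big]\quad\text{for }j\ge0 .
\]
We claim that, for suitable $\kappa>0$ and $\mu$,
\begin{equation}\label{decay}
Z_j\le\kappa b^{-j\epsilon'}\quad\text{for all }j\ge-j_0 .
\end{equation}
Suppose that this holds for all indices up to some $j\ge0$. The factors $b^{-j\epsilon'\gamma}$ and $b^{-j(\epsilon-\epsilon')}$ dominate all polynomial factors. Hence
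\[
Z_{j+1}\le\kappa b^{-j\epsilon'}\big[b^{-\epsilon}+C\kappa^\gamma+C\kappa^{-1}\mu^{-\epsilon}\big],
\]
with $C$ independent of $j$, $\kappa$ and $\mu$. Choose first $\kappa$ small and then $\mu$ large, so that the bracket is at most $b^{-\epsilon'}$. By \eqref{small} we can enlarge $\mu$ so that \eqref{decay} also holds for $-j_0\le j\le0$. Now \eqref{decay} follows by induction.

Consequently $Z(1,\lambda)\le C\lambda^{-\epsilon'}$ for large $\lambda$, and \eqref{superlinear} gives
\[
\int_{K_1\cap\{|u|^2>\lambda\}}|u|^2\,dz\le C\lambda^{-\epsilon'(1+\gamma)} .
\]
Since $\epsilon'(1+\gamma)>\epsilon$, we conclude that $u\in L^{2(1+\epsilon)}(K_1)$. This proves (ii).

\smallskip
\textit{Step 5: the case $m=2$ of Theorem~\ref{thm:general}.}
The derivation of \eqref{small} used only Proposition~\ref{prop}. Therefore the functions $|u(\cdot,t)|^2$ are locally equi-integrable in $x$, locally uniformly in $t$. So every point of $\Omega_I$ has a neighbourhood $B\times J$ with $\|u\|_{L^\infty(J;L^2(B))}\le1$. Applying what we have proved in $B\times J$, with $M=1$, gives the last claim of the theorem. \qed

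\section{Proof of sharpness}\label{sec5}

We prove Theorem~\ref{thm:sharp}. In this section $A(\xi):=\phi'(|\xi|)\xi/|\xi|$. This field is monotone and satisfies $A(\xi)\cdot\xi\ge\phi(|\xi|)$ and $|A(\xi)|\le c\phi(|\xi|)/|\xi|$.

\textit{Step 1: the flow.}
Define $J(w):=\int_{B_1}\phi(|Dw|)\,dx$ for $w\in L^2(B_1)\cap W^{1,1}(B_1)$, and $J:=\infty$ elsewhere in $L^2(B_1)$. This functional is convex and lower semicontinuous, and $\{J<\infty\}$ is a dense subspace. We use the following facts about its gradient flow \cite[Chapter~III]{Bre}. For each $u_0\in L^2(B_1)$ there is a unique $u\in C([0,\infty);L^2(B_1))$, locally Lipschitz in $(0,\infty)$, such that $u(0)=u_0$ and $-u'(t)\in\partial J(u(t))$ for a.e.\ $t$. The map $u_0\mapsto u(t)$ is non-expansive in $L^2(B_1)$.

Differentiating $J$ along lines, we see that for a.e.\ $t$
\begin{equation}\label{flow}
\int_{B_1}\big[u'w+A(Du)\cdot Dw\big]dx=0\quad\text{whenever }J(w)<\infty .
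\end{equation}
The choice $w=u$ gives $\int_0^1J(u)\,dt\le\frac12\|u_0\|_2^2$, so $u$ is a weak solution to \eqref{model}. The choice $w=\min\{|u|,k\}^{m-2}u$, with $k\to\infty$, gives $\|u(t)\|_m\le\|u_0\|_m$.

For a cylinder $B\times I'\Subset B_1\times(0,1)$ and $k\in\mathbb N$ let
\[
\mathcal F:=\Big\{u_0\in L^m(B_1):\int_{B\times I'}\Theta\big(\phi(|Du|)^{m/2}\big)\,dz\le k\Big\}.
\]
This set is closed. Indeed, if the data converge in $L^m$, then the solutions converge in $L^2$ and their gradients converge weakly in $L^p$, and the integrand is convex in $Du$. We show that $\mathcal F$ has empty interior. The theorem then follows from Baire's theorem, applied to all $k$ and all cylinders with rational parameters.

\smallskip
\textit{Step 2: the perturbation.}
Suppose that $u_0+w\in\mathcal F$ whenever $\|w\|_m\le\delta$, and let $u$ be the solution with datum $u_0$. Let $\kappa\in(0,1)$, to be fixed below. Let $s\to\infty$ along a sequence realizing \eqref{failure}, and put
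\[
h:=\sqrt{\phi(s)/\kappa},\qquad\rho:=h/s .
\]
Then $h\to\infty$, and $h^m\rho^n=\big(\kappa^{-1}\phi(s)s^{-2n/(n+m)}\big)^{(n+m)/2}\to0$. Below, $C$ may depend on $u$, $B$ and $I'$, but not on $s$ or $\kappa$.

The ball $B$ contains at least $C^{-1}\rho^{-n}$ disjoint balls of radius $\rho$. For large $s$ we can select some of them, $B^i=B_\rho(x_i)$, whose union $S$ satisfies
\begin{equation}\label{S}
\tfrac12\delta^m\le h^m|S|\le\delta^m\quad\text{and}\quad\int_0^1\int_S\big[\phi(|Du|)+u^2\big]\,dx\,dt\le C|S| .
\end{equation}
The first condition determines how many balls to take. The second holds if we take those on which the integral is smallest. Fix a non-zero $\eta\in C_0^\infty(B_1)$ with $0\le\eta\le1$, and define
\[
w(x):=h\sum_i\eta\Big(\frac{x-x_i}\rho\Big).
\]
Then $\|w\|_m\le\delta$ and $J(w)\le c\phi(s)|S|=c\kappa h^2|S|$.

\smallskip
\textit{Step 3: the perturbation persists.}
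Let $\tilde u$ be the solution with datum $u_0+w$, and let $d:=\tilde u-u-w$. Then $d(0)=0$, and by \eqref{flow}
\[
\frac12\frac{d}{dt}\|d\|_2^2=-\int_{B_1}\big(A(D\tilde u)-A(Du)\big)\cdot(D\tilde u-Du-Dw)\,dx .
\]
Outside $S$ the integrand is non-negative, by monotonicity. In $S$ it is at least $-c\phi(|Du|)-c\phi(|Dw|)$, by coercivity and \eqref{young}. With \eqref{S} we obtain $\|d(t)\|_2^2\le(c\kappa h^2+C)|S|$ for $0\le t\le1$. Setting $V:=S\times I'$ and using \eqref{S} again, we get
\[
\fint_V|\tilde u-w|\,dz\le c\sqrt\kappa\,h+C .
\]
On the other hand, $\fint_{B^i}|w-(w)_{B^i}|\,dx=c_\eta h$ with $c_\eta>0$. The Poincar\'e inequality in each $B^i$, averaged over $i$ and $t\in I'$, gives
\[
c_\eta h\le2\fint_V|\tilde u-w|\,dz+c\rho\fint_V|D\tilde u|\,dz .
\]
Fix $\kappa$ so that $2c\sqrt\kappa\le c_\eta/2$. For large $s$ it follows that $\fint_V|D\tilde u|\,dz\ge s/c$.

Since $\phi(s/c)^{m/2}\ge c'h^m$ with $c'>0$ independent of $s$, Jensen's inequality and \eqref{S} yield
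\[
k\ge\int_V\Theta\big(\phi(|D\tilde u|)^{m/2}\big)\,dz\ge|I'|\,|S|\,\Theta(c'h^m)\ge\frac{|I'|\delta^m}2\,\frac{\Theta(c'h^m)}{h^m}.
\]
The right-hand side tends to infinity with $s$, a contradiction. This proves Theorem~\ref{thm:sharp}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Sufficiency is Theorem~\ref{mainthm}. For necessity, note that $\phi$ is equivalent to a convex $C^1$ function. Such a function is obtained by applying the operation $\phi\mapsto\int_0^s\phi(\sigma)\frac{d\sigma}\sigma$ twice to $s\sup_{0<\sigma\le s}\phi(\sigma)/\sigma$. If \eqref{threshold} fails, apply Theorem~\ref{thm:sharp} to this function, with $m=2$ and $\Theta(s)=s\log(1+s)$. For $N>1$ take the other components of $u$ to be zero.
\end{proof}

\end{document}
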